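# Noncrossed products and indecomposable division algebras over p-adic curves, by weak approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brussel and Tengan proved that the function field of every $p$-adic curve carries noncrossed product division algebras, and indecomposable division algebras of unequal period and index. We give a short proof that yields all their periods and indices and uses no algebraic geometry, étale cohomology or patching. It applies to every field with a discrete valuation whose residue field is global. The main observation is that corestrictions of cyclic algebras can be approximated while a splitting field is held fixed.

## 1. Introduction

All division algebras are finite-dimensional and central. A division algebra is a *noncrossed product* if no maximal subfield is Galois over the center. It is *indecomposable* if it is not a tensor product of two division algebras of degree greater than one.

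**Theorem.** *Let $F$ be a field with a discrete valuation whose residue field $k$ is a global field, and let $\ell\ne\operatorname{char}k$ be a prime. Let $r$ and $s$ be maximal such that $\mu_{\ell^r}\subset k$ and $\mu_{\ell^s}\subset k(\mu_{\ell^{r+1}})$.*

**(A)** *Suppose that $r=0$ and $c\ge s+1$, or that $r>0$ and $c\ge 2r+1$. Then there is a noncrossed product over $F$ of period and index $\ell^c$.*

**(B)** *If $1\le a\le b\le 2a-1$, there is an indecomposable division algebra over $F$ of period $\ell^a$ and index $\ell^b$.*

Suppose $F$ is finitely generated of transcendence degree one over $\mathbb Q_p$. Any irreducible component $C$ of the reduced closed fiber of a regular model over $\mathbb Z_p$ defines a discrete valuation on $F$. Its residue field $k=\kappa(C)$ is a global field of characteristic $p$. So the Theorem contains the main result of Brussel and Tengan [BT1, Theorems 6.1 and 6.2], with the same $r$ and $s$, for every $\ell\neq p$. One can also obtain a suitable valuation without a model, by extending the Gauss valuation from a subfield $\mathbb Q_p(t)$.

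### Previous work

The first noncrossed products are due to Amitsur [Am]. The first indecomposable algebras of unequal period and index are due to Saltman [Sa1] and to Amitsur, Rowen and Tignol [ART]. Brussel [B1, B2] constructed both kinds over fields such as $\mathbb Q((t))$. He also constructed noncrossed products over $\mathbb Q_p(t)$ and over function fields over global fields [B3, B4].

For a $p$-adic curve, Brussel's constructions give algebras over the completion $\widehat F$. The difficulty is to bring them down to $F$ without increasing the index.

For curves with a smooth model, Brussel, McKinnie and Tengan [BMT] did this using étale cohomology, and Chen [Ch] did it using Harbater–Hartmann patching. Brussel and Tengan [BT1, BT2] treated all curves, and I know of no other proof in that generality. The proof in [BT1] uses a model with normal crossings, the structure of its tame covers, gluing at the singular points, absolute purity, proper base change, the Grunwald–Wang theorem, and the vanishing of the Brauer group of a regular projective model.

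### What is new

We replace all of that machinery by Lemma 1 and Proposition 2 below. We choose the splitting field *first*, by lifting one polynomial from $k$ to $F$. We then build the Brauer class from corestrictions of cyclic algebras that this field visibly splits. The upper bound on the index is therefore automatic.

The argument is self-contained apart from the textbook facts in Section 2. In particular, it does not quote the existence of examples over $\widehat F$. To my knowledge, both this route and the generality of the Theorem are new. We neither need nor construct the lifting homomorphism of [BT1].

Several ideas are borrowed. Lemma 3 is essentially Brussel's lemma from [B1]; see also [Ha]. The local obstructions in Sections 6 and 7 are variants of those in [B1, B2, BMT, Co]. The indecomposability criterion is Saltman's [Sa1]. Lemma 1 is in the spirit of the lifting and approximation arguments of [Sa2] and [CTS].

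## 2. Conventions and standard facts

Fix $\ell$. All fields, including all residue fields, have characteristic different from $\ell$. Thus a *place* of a global field means a finite place not dividing $\ell$. The letters $d,m,n,N$ denote powers of $\ell$, and all Brauer classes considered have $\ell$-power order.

A *character* of a field $K$ is a continuous homomorphism $\chi:G_K\to\mathbb Q/\mathbb Z$ of $\ell$-power order, where $G_K$ is the absolute Galois group. It cuts out a cyclic extension $K(\chi)$. For $x\in K^*$, the class $(\chi,x)\in\operatorname{Br}K$ of the associated cyclic algebra is bilinear in $\chi$ and $x$. A field written as a subscript denotes extension of scalars.

We use weak approximation, the lemmas of Hensel and Krasner, Kummer theory, Chebotarev's theorem, and the following four facts.

**(F1) The double coset formula** [NSW, Ch. I, §5]. Let $E/K$ be finite separable, let $K_1/K$ be any field extension, and write $E\otimes_KK_1=\prod_jE_j$ as a product of fields. For a Brauer class or character $\beta$ of $E$,
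$$(\operatorname{cor}_{E/K}\beta)_{K_1}=\sum_j\operatorname{cor}_{E_j/K_1}(\beta_{E_j}).$$

**(F2) Witt's theorem** [GMS, Part I, §7]. Let $K$ be a complete discretely valued field with uniformizer $\pi$ and residue field $k$. Inflation along $G_K\to G_k$ carries Brauer classes $\alpha$ and characters $\chi$ of $k$ to $K$, where we denote them by the same letters. Then $\alpha+(\chi,\pi)=0$ over $K$ if and only if $\alpha=0$ and $\chi=0$ over $k$. Inflation commutes with extension of scalars and with corestriction along unramified extensions. For a unit $u$, it sends $(\chi,\bar u)$ to $(\chi,u)$.

**(F3) Local fields** [Se, Chs. IV, XI, XIII, XIV]. Let $K$ be a local field whose residue field has $q$ elements.

- We have $\operatorname{Br}K=\mathbb Q/\mathbb Z$. For a finite extension, restriction multiplies invariants by the degree, and corestriction preserves them.
- If a character $\psi$ has order $d$, then $(\psi,x)$ has order $d$ for some $x\in K^*$.
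- In a Galois $\ell$-extension with group $G$, the inertia group $I$ is cyclic. The quotient $G/I$ is generated by a Frobenius element, which acts on $I$ by raising to the $q$-th power.

**(F4) Albert's inequality.** If $\operatorname{ind}\delta=\ell^c>1$, then $\operatorname{ind}(\ell\delta)\le\ell^{c-1}$. Indeed, $\ell\delta$ is represented by the $\ell$-th exterior power of the division algebra [KMRT, §3.A]. This has degree $\binom{\ell^c}{\ell}$, whose $\ell$-part is $\ell^{c-1}$.

## 3. Approximation with a fixed splitting field

Let $M$ be a finite product of finite separable extensions of a field $K$. Define $B_d(M/K)$ to be the subgroup of $\operatorname{Br}K$ generated by the classes
$$\operatorname{cor}_{E/K}(\psi,x),$$
where $E/K$ is finite separable, $x\in E^*$, and $\psi$ is a character of $E$ with $d\psi=0$ that vanishes over every field factor of $M\otimes_KE$.

Every such class is killed by $d$. If $M$ is a field, then (F1) shows that $M$ splits it. Hence, for $M$ a field,
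$$\operatorname{per}\gamma\mid d\quad\text{and}\quad\operatorname{ind}\gamma\mid[M:K]\qquad\text{for all }\gamma\in B_d(M/K).\tag{1}$$

**Lemma 1.** *Let $M/K$ be a finite separable field extension, and let $S$ be a finite set of inequivalent discrete valuations of $K$. For each $v\in S$, let $\beta_v\in B_d(M\otimes_KK_v/K_v)$. Then there is $\gamma\in B_d(M/K)$ with $\gamma_{K_v}=\beta_v$ for all $v\in S$.*

*Proof.* By additivity, we may assume that the prescribed class is a generator $\operatorname{cor}_{E/K_v}(\psi,x)$ at one $v\in S$ and is zero at the others.

Work inside a separable closure of $K_v$. By Krasner's lemma there is a finite Galois extension $\Omega/K$ with $E(\psi)\subseteq\Omega K_v$. Enlarge $\Omega$ so that it contains all conjugates of $M$. Restriction identifies $H=\operatorname{Gal}(\Omega K_v/E)$ with a subgroup of $\operatorname{Gal}(\Omega/K)$. Put $K'=\Omega^H$. Then $K'K_v=E$, so $E$ is the completion of $K'$ at a valuation $u_0$ above $v$.

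Viewed as a character of $H=\operatorname{Gal}(\Omega/K')$, the character $\psi$ defines a character $\psi'$ of $K'$ with $d\psi'=0$ and $\psi'_E=\psi$. The factors of $M\otimes_KE$ and of $M\otimes_KK'$ correspond to the same subgroups of $H$, namely the stabilizers of the $K$-embeddings $M\to\Omega$. So $\psi'$ vanishes over every factor of $M\otimes_KK'$.

By weak approximation, choose $x'\in K'^*$ close to $x$ at $u_0$, and close to $1$ at every other valuation $u$ of $K'$ above $S$. By Hensel's lemma, $x'/x$ is then a $d$-th power in $E$, and $x'$ is a $d$-th power in each of the other completions $K'_u$. Thus $(\psi',x')$ becomes $(\psi,x)$ at $u_0$ and zero at each other $u$. By (F1), the class $\gamma=\operatorname{cor}_{K'/K}(\psi',x')$ is as required. ∎

## 4. The construction

From now on $F$ and $k$ are as in the Theorem, $\widehat F$ is the completion of $F$, and $\pi$ is a uniformizer. We apply Lemma 1 twice, first over $k$ and then over $F$.

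**Proposition 2.** *Let $\chi$ be a character of $k$ of order $n>1$, and put $L=k(\chi)$. Let $S$ be a nonempty finite set of places of $k$, each unramified or totally ramified in $L$. Write $n_P$ for the local degree of $L/k$ at $P$. Suppose that $n\mid d$, and that $mn_P\mid d$ for all $P\in S$.*

*Then there are $\gamma\in\operatorname{Br}F$ and $\alpha\in\operatorname{Br}k$ such that*
$$\operatorname{per}\gamma\mid d,\qquad\operatorname{ind}\gamma\mid mn,\qquad\gamma_{\widehat F}=\alpha+(\chi,\pi),$$
*and $\alpha_{k_P}$ has order $mn_P$ for every $P\in S$.*

*Proof.* By weak approximation, choose a monic $f\in L[T]$ of degree $m$ such that:

- $f$ is integral with irreducible reduction at each place above an unramified $P\in S$;
- $f$ is Eisenstein at the place above each totally ramified $P\in S$.

Then $M_0=L[T]/(f)$ is a separable field extension of $k$ of degree $N=mn$.

We claim that $B_d(M_0\otimes_kk_P/k_P)$ contains a class of order $mn_P$ for each $P\in S$. If $P$ is unramified in $L$, put $E=k_P$. Every factor of $M_0\otimes_kE$ is then the unramified extension of degree $mn_P$. If $P$ is totally ramified in $L$, then $M_0\otimes_kk_P$ is a totally and tamely ramified field extension. It therefore equals $k_P(t^{1/N})$ for some uniformizer $t$. In this case put $E=k_P(\mu_N)$. As $E/k_P$ is unramified, $M_0\otimes_kE=E(t^{1/N})$ is a cyclic field extension of $E$ of degree $N=mn_P$.

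In both cases, every factor of $M_0\otimes_kE$ is $E(\psi)$ for a single character $\psi$ of order $mn_P$. By (F3), some $\operatorname{cor}_{E/k_P}(\psi,x)$ has order $mn_P$, which proves the claim. Lemma 1 now gives $\alpha\in B_d(M_0/k)$ with the required local orders.

Lift the minimal polynomial of a primitive element of $M_0/k$ to a monic polynomial over the valuation ring of $F$. This defines a separable extension $M/F$ of degree $N$, and $\widehat M=M\otimes_F\widehat F$ is the unramified extension of $\widehat F$ with residue field $M_0$.

By (F2), inflation sends each generator of $B_d(M_0/k)$ to a generator of $B_d(\widehat M/\widehat F)$: replace $E$ by its unramified lift and $x$ by a unit lifting it. The class $(\chi,\pi)$ also lies in $B_d(\widehat M/\widehat F)$, because $d\chi=0$ and $L\subseteq M_0$. So Lemma 1 gives $\gamma\in B_d(M/F)$ with $\gamma_{\widehat F}=\alpha+(\chi,\pi)$. The bounds on its period and index are (1). ∎

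## 5. Passing to the residue field

**Lemma 3.** *Let $\gamma\in\operatorname{Br}F$ satisfy $\gamma_{\widehat F}=\alpha+(\chi,\pi)$, with $\alpha$ and $\chi$ defined over $k$. Then $\alpha$ is split by a field $W\supseteq k(\chi)$ with $[W:k]\le\operatorname{ind}\gamma$. If the division algebra of $\gamma$ has a Galois maximal subfield, then $W/k$ can be taken Galois.*

*Proof.* Choose a splitting field $Z/\widehat F$ of $\gamma_{\widehat F}$ whose degree divides $\operatorname{ind}\gamma$. If the division algebra of $\gamma$ has a Galois maximal subfield, take $Z$ to be its compositum with $\widehat F$, so that $Z/\widehat F$ is Galois.

Let $\bar Z$ be the residue field of $Z$. It is separable over $k$, since its degree is a power of $\ell$. Write $\pi=u\varpi^e$, where $u$ is a unit and $\varpi$ is a uniformizer of $Z$. Then
$$0=\gamma_Z=\bigl(\alpha_{\bar Z}+(\chi_{\bar Z},\bar u)\bigr)+(e\chi_{\bar Z},\varpi).$$
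By (F2), $e\chi_{\bar Z}=0$ and $\alpha_{\bar Z}=-(\chi_{\bar Z},\bar u)$. So $W=\bar Z\cdot k(\chi)$ splits $\alpha$, and
$$[W:k]\le e\,[\bar Z:k]=[Z:\widehat F]\le\operatorname{ind}\gamma.$$
If $Z/\widehat F$ is Galois, then so are $\bar Z/k$ and $W/k$. ∎

## 6. Proof of (A): noncrossed products

Write $w(K)$ for the number of $\ell$-power roots of unity in a field $K$. Put
$$k'=k(\mu_\ell),\qquad n=w(k'),\qquad N=\ell^c,\qquad m=N/n.$$
Thus $n=\ell^s$ if $r=0$, and $n=\ell^r$ if $r>0$. In both cases $n>1$, and the hypothesis on $c$ says exactly that $m>\ell^r$.

**Three places.** Let $E/k$ be a finite Galois extension. By Chebotarev's theorem, infinitely many places $P$ of $k$ split completely in $E$ but not in $E(\mu_{\ell w(E)})$. These places satisfy $w(k_P)=w(E)$. Taking $E=k'$, $k$ and $k(\mu_N)$ in turn, we find distinct places $P_1,P_2,P_3$ with
$$w(k_{P_1})=n,\qquad w(k_{P_2})=\ell^r,\qquad w(k_{P_3})\ge N.$$
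If $q_i$ is the size of the residue field at $P_i$, then $w(k_{P_i})$ is the $\ell$-part of $q_i-1$.

**The character.** Choose characters $\chi_i$ of $k_{P_i}$ of order $n$, with $\chi_1$ totally ramified and $\chi_2,\chi_3$ unramified. The first exists because $\mu_n\subset k_{P_1}$.

Since $\mu_n\subset k'$, Kummer theory and weak approximation give a character $\chi'$ of $k'$ with $n\chi'=0$ that agrees with the restriction of $\chi_i$ at every place above $P_i$, for $i=1,2,3$. Put $\chi=\operatorname{cor}_{k'/k}\chi'$. By (F1), its localization at $P_i$ is $[k':k]\chi_i$, and $[k':k]$ is prime to $\ell$. So $L=k(\chi)$ has degree $n$, is totally ramified at $P_1$, and is inert at $P_2$ and $P_3$.

**The algebra.** Apply Proposition 2 with $S=\{P_1,P_2,P_3\}$ and $d=N$. Then $\operatorname{ind}\gamma\mid N$, and $\alpha$ has order $N$ at each $P_i$. By (F2), the period of $\gamma$ is a multiple of that of $\alpha$. Hence $\gamma$ has period and index $N$.

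Suppose its division algebra has a Galois maximal subfield. Lemma 3 gives a Galois extension $W/k$ of degree at most $N$ that contains $L$ and splits $\alpha$. By (F3), its local degree at each $P_i$ is divisible by $N$. So $G=\operatorname{Gal}(W/k)$ has order $N$ and is the decomposition group at each $P_i$. Let $I_i$ be the inertia group at $P_i$, and let $H=\operatorname{Gal}(W/L)$, which has order $m$ and index $n$. We apply (F3) at each place.

- **At $P_3$.** Frobenius acts trivially on $I_3$, since $q_3\equiv1\pmod N$. So $G$ is abelian. It follows that $|I_i|$ divides $q_i-1$, and hence $|I_i|\le w(k_{P_i})$, for every $i$.
- **At $P_1$.** We have $I_1H=G$, because $L$ is totally ramified there. Since $|I_1|\le n$, this forces $G=I_1\times H$ and $|I_1|=n>1$.
- **At $P_2$.** We have $I_2\subseteq H$, because $L$ is unramified there. Also $|I_2|\le\ell^r<m=|H|$.

Thus $G/I_2\cong I_1\times(H/I_2)$ is a product of two nontrivial $\ell$-groups. But $G/I_2$ is cyclic, being generated by Frobenius. This contradiction proves (A). ∎

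## 7. Proof of (B): indecomposable algebras

Put $n=\ell^a$ and $m=\ell^{b-a}$, so that $n/m\ge\ell$. Choose any character $\chi$ of $k$ of order $n$, for instance from the cyclotomic $\mathbb Z_\ell$-extension. By Chebotarev's theorem there is a place $P$, unramified in $k(\chi)$, with local degree $n_P=n/m$.

Apply Proposition 2 with $S=\{P\}$ and $d=n$. Then $\operatorname{ind}\gamma\mid\ell^b$, and $\alpha$ has order $n$ at $P$. The period of $\gamma$ divides $n$ and, by (F2), is a multiple of the order of $\chi$. So it equals $\ell^a$.

Now consider
$$(\ell\gamma)_{\widehat F}=\ell\alpha+(\ell\chi,\pi).$$
The field $L'=k(\ell\chi)$ has degree $n/\ell$ over $k$, and local degree $n/(\ell m)$ at $P$. The class $\ell\alpha$ has order $n/\ell$ at $P$. By (F3), $(\ell\alpha)_{L'}$ has order $m$ at each place above $P$. So every finite extension $W$ of $L'$ that splits $\ell\alpha$ has $[W:L']\ge m$. Lemma 3, applied to $\ell\gamma$, gives
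$$\operatorname{ind}(\ell\gamma)\ge mn/\ell=\ell^{b-1}.\tag{2}$$
Since $\gamma\ne0$, (F4) and (2) give $\operatorname{ind}\gamma\ge\ell^b$. Hence $\operatorname{ind}\gamma=\ell^b$.

Finally, suppose the division algebra of $\gamma$ is $D_1\otimes_FD_2$, with both factors of degree greater than one. Applying (F4) to each factor gives
$$\operatorname{ind}(\ell\gamma)\le\frac{\deg D_1}{\ell}\cdot\frac{\deg D_2}{\ell}=\ell^{b-2},$$
which contradicts (2). This proves (B). ∎
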